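# Corner wetting in the magnetic Eden model: exact solution at low temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magnetic Eden model is studied in a bar of cross section $L\times L$, with competing surface fields $\pm H$ applied to opposite corners. Its corner wetting transition has so far been known only from simulations. We prove that, as the temperature $T$ tends to zero, the model has a sharp transition at $H=13/10$ in units of the coupling. Below this field a single domain fills the interior of a transverse plane. Above it, for large $L$, the interface follows the diagonal. The transition region is also solved. Taking $T\to0$ and then $L\to\infty$, the nonwet state has probability $[1+c_*L\,e^{5(H-13/10)/(3T)}]^{-1}$, where $c_*\approx2.04$ is known in closed form, and the full distribution of the absolute magnetization is obtained. The limit $L\to\infty$ at fixed $T>0$ is not treated.

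## 1 Introduction

A wedge is filled by the phase it prefers before a flat wall of the same material is wetted. In equilibrium this corner wetting transition is well understood, and for the planar Ising model it has been solved exactly [1,2]. Much less is known when the material grows irreversibly, since there is then no free energy to minimize.

Manías, Candia and Albano [3] found such a transition in Monte Carlo simulations of the magnetic Eden model (MEM) [4]. The later review [5] lists the one-dimensional chain as the only analytically solved case of the MEM, and we know of no subsequent theory of its corner wetting.

The aim of this work is to solve the model of Ref. [3], with its growth rule unchanged, in the low-temperature limit. We determine the stationary phase for every $H>0$, the critical field, and the scaling form of the order parameter distribution.

## 2 Brief summary of earlier studies

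In the equilibrium Ising corner the transition is continuous. The mean distance of the interface from the corner diverges as $(H_{cw}-H)^{-1}$, and finite-size effects depend on $L(H-H_{cw})$ [1,2,6].

In Ref. [3], transition points of the MEM were located at the maxima of the magnetization fluctuations $\chi$ for $12\le L\le96$. They were then extrapolated linearly in $1/L$, with the exponent taken from the equilibrium theory. The maxima were found to grow as $L^2$.

Our analysis draws on three other lines of work.

- The balance between slow nucleation and fast spreading is the basic idea in the one-species models of Kesten and Schonmann, Dehghanpour and Schonmann, and Cerf and Manzo [7].
- The crystal growth model of Gates and Westcott [8] will appear as a scaling limit. Prähofer and Spohn computed its growth velocity and related it to random Young diagrams [9]. Lerouvillois [10] proved its hydrodynamic limit, which we use in Section 4.5.
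- Diffusion combined with random cutting is known to produce Airy functions [11]. We derive a process of this kind from the MEM.

## 3 The magnetic Eden model in a corner geometry and the method of analysis

### 3.1 Definitions

Sites are $x=(i,j,k)$ with $1\le i,j\le L$ and $k\ge1$, and we take $L\ge5$. Initially the plane $k=1$ is filled with up spins. The field is

$$h_x=H(\delta_{i1}+\delta_{j1}-\delta_{iL}-\delta_{jL}),\qquad H>0 .$$

The columns $A=(1,1)$ and $B=(L,L)$ feel the fields $\pm2H$, while $C=(1,L)$ and $D=(L,1)$ feel none. The other boundary sites form the positive and negative *walls*. The remaining sites are *interior*.

A spin $s=\pm1$ is added at an empty site $x$ adjacent to the cluster with probability proportional to $e^{g/T}$, where

$$g=-\Delta E=s\Big(\sum_{y\sim x}S_y+h_x\Big) \tag{1}$$

is its *gain*. Empty sites have $S_y=0$, each bond has strength $J=1$, and spins never flip.

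Put $q=e^{1/T}$ and let each deposition occur at rate $q^{g-5/2}$. This continuous time does not change the law of the cluster. Three rates will recur:

$$v=q^{2H-3/2},\qquad u=q^{H-3/2},\qquad \rho=q^{H-7/2}. \tag{2}$$

They belong to the gains $1+2H$, $1+H$ and $H-1$.

We construct the process from independent Poisson *points* in time, one family for each pair $(x,s)$. Each point carries a real *grade*, and points of grade at most $g$ arrive at rate $q^{g-5/2}$. A point causes a deposition if the site is available and the gain is at least the grade.

The *level* of a spin is $\ell=sh_x/H\in\{-2,\dots,2\}$. A spin of level 2 is a *corner spin*, and a spin of negative level is *misaligned*. An *orphan* is a spin deposited with no neighbour of its own sign. Plane $k$ is *entered* at the time $\theta_k$ of its first spin, and it is *clean* if that spin is a corner spin.

Let $K(t)$ be the highest entered plane and $K^\pm(t)$ the highest plane containing a $\pm$ spin. Let $\Pi^+$ count the points of grade $\le1+2H$ for an up spin in column $A$ at height $K^++1$, and define $\Pi^-$ likewise with $B$. These are independent Poisson processes of rate $v$. Orphans aside, $K^\pm$ rises by unit steps of two kinds. *Corner steps* are made by corner spins and occur only at points of $\Pi^\pm$. All other steps are *slow* and have total rate $O(u)$.

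The observables of the completed plane $k$ are the magnetization $m=L^{-2}\sum_{i,j}S_{ijk}$ and the *lag* $\Delta\ge0$ between the times at which its sites in $A$ and $B$ are filled. Stationary probabilities refer to $k$ uniform in $\{1,\dots,n\}$ with $n\to\infty$, along any convergent subsequence. This limit is always taken first.

Constants may depend on $L$ and other fixed parameters, but not on $T$. We write "w.h.p." for "with probability tending to one as $T\to0$", and $O_P$ for a bound in probability.

### 3.2 The front is led by a corner

**Lemma 1.** *The stationary probability that a plane is clean tends to one as $T\to0$.*

*Proof.* A spin of level $\ell$ entering a new plane has gain at most $1+\ell H$, with equality on top of a like spin. So if the top plane contains level $\ell$, the next plane is entered at a level $\ge\ell$ with probability $1-O(q^{-H})$. In particular, runs of unclean planes start with frequency $O(q^{-H})$. It suffices to show that, from any configuration, a clean plane occurs within $O(1)$ planes with probability much larger than $q^{-H}$.

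Suppose plane $j+1$ has just been entered by a spin of level $\ell<2$, say an up spin. Call it a *success* when the top plane contains a higher level. Assume first that $\ell\ge0$ or $H\le1/2$. We show that success within $O(1)$ planes has probability at least $c>0$.

Put $e=1+\ell H$. Above plane $j$, *forbid*:

- entering a new plane anywhere except in the column of our spin;
- down spins of gain $\le e$;
- if $H>1$, misaligned up spins of gain $\le e$.

Stage $r=2,3,\dots$ ends once our column has reached plane $j+r$ and no permitted deposition of gain $\ge e$ is available in planes $j+1,\dots,j+r$. Plane $j+r+1$ may not be entered earlier. A forbidden deposition either has gain $\le e$ or is itself a success, and a permitted one of gain $\ge e$ is always available. Hence, with probability at least $c$, the rules are obeyed until success or until stage $L^2+3$ ends.

Consider a stage that ends without success. The top plane has no down spin, because the first one would have at most one like neighbour and gain $>e$, hence level $>\ell$. The plane below it must have a down spin. Otherwise up spins could spread in the top plane, with gains $\ge e$, along sites of level $\ge\ell$ to a site of higher level.

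Let $H\le1$. By the last paragraph, every unsuccessful stage $r\ge3$ adds a down spin above plane $j$. The first such spin is not an orphan, since orphans have gain at most $2H-1\le e$. It was not available with gain $>e$ when the previous stage ended, and up spins only lower its gain. So a new down spin has appeared in plane $j$. This can happen at most $L^2$ times, which forces success.

Let $H>1$, and suppose stage 2 ends without success. The first misaligned up spin of the top plane would have gain at most $2-H$, or $3-H$ next to an up spin in $C$ or $D$. For $\ell=1$ this is forbidden. For $\ell=0$, an up spin in $C$ or $D$ would leave the adjacent positive wall site available with gain $\ge H>e$. So in both cases the top plane has no misaligned spin. Now the first down spin of plane $j+1$ has level $>\ell$. The site above it is available with gain $\ge H$ if $\ell=0$, and with gain $1+2H$ if $\ell=1$. This contradicts the end of the stage.

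There remains $\ell<0$ with $H>1/2$. Every available site has gain $\ge0$ for one of the two signs. Misaligned spins enter new planes with gain at most $1-2H<0$ in $A$ or $B$, and at most $1-H$ on the walls. So one or two lateral depositions reach level $\ge0$ with probability at least $c\min(1,q^{H-1})\gg q^{-H}$.

At most four successes lead to level 2. ∎

It is therefore enough to study a window of planes following a clean plane $k_0$, with estimates uniform in the configuration at $\theta_{k_0}$. Stationary averages are averages over such windows. In each window we set $\theta_{k_0}=0$.

### 3.3 Misaligned spins are rare

Fix a constant $R'$. The *box* of plane $k$ consists of the planes $k-8,\dots,k+8$ during $(\theta_{k-9},\theta_{k-9}+R']$. Plane $k\ge k_0+9$ is *young* until time $\theta_{k-9}+R'$.

**Lemma 2.** *Let $H>1$. The probability that plane $k$ receives, while young, a misaligned spin not adjacent to $C$ or $D$ is $O(q^{-2H}+q^{-H-3/2})$.*

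*Proof.* Let $\Gamma$ be the connected cluster of misaligned spins containing it. If $\Gamma$ is a single spin, the box has a point of grade $\le1-H$. If $\Gamma$ is larger but stays in the planes of the box, its first two spins need points of grades $\le2-H$ and $\le3-H$.

Otherwise $\Gamma$ crosses four disjoint pairs of adjacent planes of the box. Its earliest spin in each pair has at most one earlier neighbour in $\Gamma$, so it needs a point of grade $\le3-H$.

By the strong Markov property, the three cases have probabilities $O(q^{-H-3/2})$, $O(q^{-2H})$ and $O(q^{2-4H})$. ∎

Where such spins are absent, a corner spin extends along its column at rate at least $v$.

### 3.4 How a plane is filled

Take independent Poisson processes $\omega_{ij}$, $i,j\ge1$, of unit intensity on $\mathbb R\times\mathbb R_+$. Put $\tau_{0j}=\tau_{i0}=0$ and

$$\tau_{ij}(y)=\min\big\{t+|y-y'|:\ (y',t)\in\omega_{ij},\ t>\max(\tau_{i-1,j}(y'),\tau_{i,j-1}(y'))\big\}. \tag{3}$$

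These are the filling times of the Gates–Westcott model started from an empty corner. Each $\tau_{ij}$ is 1-Lipschitz and strictly exceeds its two predecessors. We write $\tau=\tau_{L-2,L-2}(0)$. One suitably placed point per column shows that $P(\tau\le s)>0$ for every $s>0$.

**Lemma 3.** *Let $H>1$. Let $I$ be the set of planes within $Wq^{1/2}$ of plane $k$, and $t_0$ the time at which the plane below $I$ is entered. Let $x\ge0$ be bounded and determined at time $t_0$. Suppose that w.h.p.:*

- *column $A$ is up throughout $I$ by time $t_0+o(1)$;*
- *the walls in $I$ have no down spin before $t_0+x-o(1)$;*
- *column $B$ is down throughout $I$ by time $t_0+x+o(1)$.*

*Then there are independent copies $\tau^\pm$ of (3), independent of $x$, for which the following holds with probability tending to one as $T\to0$ and then $W\to\infty$. Put $t=\tau^+_{i-1,j-1}(0)$. The interior site $(i,j,k)$ is not up before $t_0+t-o(1)$, and it is up by $t_0+t+o(1)$ if*

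$$t<x+\min_{|y|\le t}\tau^-_{L-i-1,L-j-1}(y). \tag{4}$$

*The mirror statement holds for down spins, with $t_0$ replaced by $t_0+x$ and $x$ by $-x$. Without the hypothesis on $B$, the statements on up spins hold until time $t_0+x$.*

*Proof.* We may restrict attention to a bounded time interval. Give plane $k'$ the coordinate $y=(k'-k)q^{-1/2}$. The points of grade $\le2$ in each column converge to unit Poisson processes, independent of the past at $t_0$. They define $\tau^+$ from time $t_0$ and $\tau^-$ from time $t_0+x$. W.h.p. $I$ has no point of grade $\le1$.

*Isolation.* For large $W$, with probability close to one, there is a long stretch of $I$ on each side of $k$ with no point of grade $\le2$. The first spin of level $\le0$ in a plane has gain at most 2 plus the number of its vertical neighbours of level $\le0$. Such spins therefore invade a stretch only from its ends, at bounded speed in $y$, and do not reach its middle plane. Between the two middle planes, a first misaligned spin or a first spin in $C$ or $D$ would have gain $\le1$. So there are none.

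*Free growth.* Consider the process in which the positive walls are full from time $t_0$ and down spins are ignored. We claim that its filling times converge to $\tau^+$, and argue by induction over the finitely many points of grade $\le2$.

The occupied part of each column is a union of intervals. By the strict ordering and the Lipschitz property, the ends of intervals in adjacent columns are at positive distance in $y$. So an empty site at an end has three occupied neighbours, except when two ends meet. The end moves at rate $q^{1/2}$, which is speed $1+o(1)$ in $y$. Any other empty site has two occupied neighbours if both predecessors are filled, and fewer otherwise. This is rule (3).

*Comparison.* Opposite spins only lower gains, so each sign is contained in its own free process. Under (4), no down spin lies in or next to the region $[2,i]\times[2,j]$, $|y|\le t$, up to a time slightly beyond $t_0+t$.

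The positive walls bordering this region fill in time $O_P(q^{1-H})=o(1)$. Indeed, each successive wall column nucleates at rate $\ge u$ per site and then spreads at rate $\ge qu$. After that the region grows at least as fast as the free process restricted to it, which fills $(i,j,k)$ at time $t_0+t+o(1)$. ∎

## 4 Results and discussion

### 4.1 The transition in a confined sample

We first describe the mechanism qualitatively. For $H>1$ the columns $A$ and $B$ run ahead of the rest as two needles, both at speed $v$. Behind each needle its domain fills the cross section in a time of order one. The lag between the needles performs a random walk, and it needs about $v^2$ planes to reach order one.

Once the leading domain has crossed the sample, it touches the wall sites next to the opposite corner. An orphan can be deposited there at rate $\rho$, and this restarts the lagging needle closer to the front. The outcome therefore depends on

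$$\lambda=2\rho v^2=2e^{5(H-13/10)/T}. \tag{5}$$

**Theorem 1.** *Fix $L\ge5$ and let $T\to0$ in the stationary state.*

*(a) If $0<H<13/10$, all interior spins of the plane are equal with probability tending to one. On that event $|m|\ge1-8/L$.*

*(b) If $H=13/10+aT$, so that $\lambda=2e^{5a}$, then $P(\Delta>x)\to F(x)$, where $F$ is the unique bounded solution on $[0,\infty)$ of*

$$F''(x)=\lambda\,\mathbb E[(x-\tau)_+]\,F(x),\qquad F(0)=1. \tag{6}$$

*(c) If $H>13/10$, then $\Delta\to0$ in probability.*

The proof occupies Sections 4.2–4.4.

### 4.2 Weak fields, $0<H\le1$

In this subsection time is measured in units of $1/v$. Then $\Pi^\pm$ have rate one, slow steps have rate $O(q^{-H})$, and orphans have rate at most $q^{-2}$ per site and sign. We follow the growth for a time $N=q^{9H/8}$.

The *leader* is the sign that entered the top plane. Put $Y=|K^+-K^-|$. Let $Z$ increase by one at the points of the leader's process $\Pi$, and decrease by one at those of the other. It is a symmetric random walk. Its reflection $\tilde Z(t)=Z(t)-\min_{s\le t}Z(s)$ spends a mean time $O(b\sqrt N)$ below any height $b\ge1$. First-moment bounds give three facts.

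- W.h.p. no orphan appears within $q^{5H/8}$ planes of the top, since $q^{7H/4-2}\to0$.
- There are $O_P(q^{H/8})$ slow steps.
- W.h.p. none of them occurs while $\tilde Z\le q^{H/4}$, since $q^{-H}q^{H/4}\sqrt N\to0$.

While the top plane contains its corner spin, the leader advances at every one of its points. The other sign advances at most at its own points, by slow steps, or by orphans. Orphans leave $Y\ge q^{5H/8}\gg\sqrt N$. Hence

$$Y\ge\tilde Z-O_P(q^{H/8}) \tag{7}$$

as long as the leader has missed only $O_P(q^{H/8})$ of its points.

The leader can miss points only after a slow step, and then $Y\ge q^{H/4}/2$ by (7). Its corner column is then far above all opposite spins and advances at rate at least one. So it regains the top in mean time $O(1)$ per slow step. Thus (7) persists throughout the window.

It follows that $Y\ge d=q^{17H/32}$ for a fraction $1-o(1)$ of the time, because $d\ll\sqrt N$. Outside a negligible time, planes are entered at a rate between $1$ and $2+o(1)$. So $Y\ge d$ also holds when most planes are entered.

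Take such a plane, with up spins leading, and the block of $q^{H/2}$ planes starting there. W.h.p. no down spin comes near the block for a time $d/2$. Column $A$ fills the block in time $O_P(q^{H/2})$.

Now take the columns of the positive walls and the interior in lexicographic order. Once its predecessors are full, a column nucleates at rate at least $\min(q^{-H},q^{1-2H})=q^{-H}$ per site. It then spreads at rate at least $\min(q^{1-H},q^{2-2H})\ge1$. So the interior of the block is entirely up after a time $O_P(q^{H/2})\ll d$. This proves (a) for $H\le1$.

### 4.3 The transition region

Now let either $1<H<13/10$, so that $\lambda\to0$, or $H=13/10+aT$. In both cases $u\to0$ and $q^{1/2}\ll v$. Fix large constants $R$ and $M$, put $R'=R+3$, and follow the growth for a time $Mv$. W.h.p. $O(v^2)$ planes are entered.

*Excluded events.* W.h.p. none of these planes suffers the event of Lemma 2, no box has a point of grade $\le1-H$, and no box has two points of grades $\le H-1$ and $\le H+1$. Indeed, the total probability is $O(v^2q^{-2H}+v^2\rho u)\to0$. The boxes contain $O_P(1)$ points of grade $\le H-1$ in all.

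*The region behind the front is young.* Put

$$z(t)=\max\{k_0+9,\ \lfloor K(t)-(R+2)v\rfloor\}.$$

We claim that w.h.p. all planes from $z(t)$ upward are young at all times. The first ten planes after $k_0$ are clean w.h.p. The highest corner spin trails $K$ by at most the number of unclean planes, which is $O_P(uv)=o(v)$. So, until the claim first fails, this spin lies above $z$ and advances at rate at least $v$. Then $K$ rises by at least $(R+3)v-o(v)$ in any time $R'$, and the claim cannot fail.

*Steps of the two fronts.* Every orphan above $z$ now has level 1. A lower level would need a point of grade $\le-1$, and level 2 would need an excluded misaligned neighbour. Call a level 1 orphan *active* if it is adjacent to $A$ or $B$, and *dormant* otherwise. In this subsection we ignore dormant spins in the definition of $K^\pm$, and we put $X=(K^+-K^-)/v$.

Consider an increase of $K^-$ that ends above $z$. If it is caused by an active orphan, call it a *reset*. Otherwise it is a unit step. Indeed, a longer jump would be made by a spin whose like neighbours are all dormant, and this would put two points of grades $\le H-1$ and $\le H+1$ in one box.

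Slow steps have rate $O(u)$, except for $O(1)$ steps next to each dormant spin. Their total number $\Sigma$ is therefore $O_P(uv+1)=o(v)$.

Above $z$, each point of $\Pi^-$ raises $K^-$ provided plane $K^-$ contains a down corner spin. Suppose that at time $t$ it does not, and that $K^-(t)>z(t)+v$. Let $s$ be the last earlier time at which it did, or at which a reset occurred, with $s=0$ if there is none. Then

$$K^-(t)\le\max\{K^-(s),z(t)\}+\Sigma ,$$

so $K^-(s)>z(t)$. Since time $s$, column $B$ has thus been catching up through young planes at rate at least $v$. It needs at most one deposition per slow step or reset. The total duration of such times $t$ is therefore $O_P((\Sigma+1)/v)=o(1)$.

The same holds for $K^+$. We conclude that, above $z+v$, the fronts $K^\pm$ follow $\Pi^\pm$ apart from resets and a total of $o(v)$ steps. After time $R'$ this covers the leading front always, and both fronts whenever $|X|\le R$.

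*A typical plane.* Fix a plane $k$ of the window, away from its ends, and take $t_0$ as in Lemma 3. Suppose up spins lead, and put $x=\min(X(t_0),R)$. With probability $1-O(\rho v)$, no orphan appears above $z$ during the next $R'$ units of time. During that time $K^+(t_0+s)=k+vs+o(v)$ and $\min(X,R)=x+o(1)$.

Corner columns spread at rate at least $v\gg q^{1/2}$. So the hypotheses of Lemma 3 hold, the third one whenever $x<R$, and $\min(\Delta,R)=x+o(1)$. For $s<x$, the site $(L-1,L-1,k)$ is therefore up at time $t_0+s$ with limiting conditional probability $P(\tau\le s)$.

When that site is up, each of the two sites of plane $k$ next to $B$ receives an active orphan at rate exactly $\rho$. When it is empty, the rate is zero. Such a reset moves $X$ to $s+o(1)$.

*The stationary equation.* Let $f$ be smooth, even, and constant for $|x|\ge R-1$. Sum the increments $f(X\pm1/v)-f(X)$ over the points of $\Pi^\pm$ in $[R',Mv]$, and add the increments of $f(X)$ at resets. W.h.p. this sum equals $f(X(Mv))-f(X(R'))+o(1)$. Its compensator is bounded, and so is the variance of its martingale part. So the mean of the compensator is at most $2\|f\|_\infty+o(1)$ in absolute value.

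The points of $\Pi^\pm$ contribute $f''(X)/v+O(v^{-2})$ per unit time, and $v+o(v)$ planes are entered per unit time. Each of the $Mv^2(1+o(1))$ planes contributes a reset term $2\rho\int_0^xP(\tau\le s)[f(s)-f(x)]\,ds+o(\rho)$ on average. Divide by $M$, average over windows, let $T\to0$, and then let $M\to\infty$. Every limit law of $\Delta$ on $[0,\infty]$ satisfies

$$\mathbb E\Big[f''(\Delta)+\lambda\int_0^\Delta P(\tau\le s)\,[f(s)-f(\Delta)]\,ds\Big]=0, \tag{8}$$

where $\lambda$ now denotes its limiting value. With $F(y)=P(\Delta>y)$, this reads

$$f''(0)+\int_0^\infty\big\{f'''(y)-\lambda\,\mathbb E[(y-\tau)_+]\,f'(y)\big\}F(y)\,dy=0 .$$

Since $R$ is arbitrary, functions $f$ that are constant near the origin give the differential equation in (6). Integrating by parts for general $f$ then gives $f''(0)[1-F(0^+)]=0$, which is the boundary condition.

A nonzero solution that vanishes at the origin has convex modulus and is unbounded. So the bounded solution is unique, and (b) follows.

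For $\lambda=0$ the solution is $F\equiv1$. Then $x=R$ w.h.p., and by Lemma 3 the leader fills the interior whenever $\tau<R$. Letting $R\to\infty$ completes the proof of (a).

### 4.4 Strong fields, $H>13/10$

Fix $\delta\in(0,1)$ and a large $M$, and take $R'=2$. Consider $2N$ planes, where $N=M\max(\rho^{-1},q^{1/2})\ll v^2$. W.h.p. the event of Lemma 2 occurs in none of them. Suppose plane $k_0$ was entered at $A$, and put $s_k=(k-k_0)/v$.

*The front keeps to the schedule $s_k$.* We first show that $\theta_k\ge s_k-o(1)$. For $H>5/3$ this is trivial, because $N=o(v)$.

For $H\le5/3$, the fluctuations of $\Pi^\pm$ are $O_P(\sqrt N)$ and there are $O_P(Nq^{-H})$ slow steps. Both quantities are $o(v)$. So between orphans, $K^\pm-vt$ increases by at most $o(v)$. Trace the leading front backwards from orphan to orphan. There are $O_P(1)$ orphans in young planes, and each lands at most one plane above $K$. Any other orphan, deposited at time $t$, lands at most ten planes above $K(\max(t-2,0))$. It either returns us to the start or gains $2v$, which outweighs the error. Hence $K(t)\le k_0+vt+o(v)$.

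Column $A$ therefore grows through young planes at rate at least $v$, and it fills each plane $k$ by $s_k+o(1)$.

Call a down spin in column $B$ *prompt* if it is deposited in a plane $k\le k_0+N$ of the window before $s_k+\delta$. After a prompt spin, $B$ also grows through young planes at rate at least $v$. Then $\Delta\le\delta+o(1)$ throughout the second half of the window. So (c) follows if a prompt spin occurs with probability tending to one as $T\to0$ and then $M\to\infty$.

*A prompt spin occurs.* Divide the first half of the window into blocks of $q^{1/2}$ planes and keep every second block. A block with scheduled time $s$ is *favourable* if two conditions hold:

- the block and its two adjacent planes have no point of grade $\le1$ during $[s-\delta,s+\delta]$;
- given column $A$ and no down spins, its points would fill its positive walls and interior during $[s+\delta/4,s+\delta/2]$.

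These events are independent. By the proof of Lemma 3, each has probability at least $c(\delta,L)>0$. So a positive fraction of the blocks is favourable, with probability tending to one as $M\to\infty$.

In a favourable block, either the interior is filled by $s+\delta/2$, or a down spin appears in or next to the block by then. In the second case call the block *obstructed*. The first such down spin has at most one like neighbour and gain $>1$. So it lies on a negative wall, unless it is prompt.

Suppose a positive fraction of all blocks is filled. Their wall sites next to $B$ receive down spins at rate at least $\rho$. The integrated rate up to the times $s+3\delta/4$ is at least $cN\rho\ge cM$. So, outside an event of probability $e^{-cM}$, one of these sites becomes down. A prompt spin then follows at rate at least $v$.

Suppose instead that a positive fraction is obstructed, and let $H\ge5/2$. A down wall spin spreads towards $B$ within its plane with gain at least $H$, hence at rate at least one. Each obstructed block thus yields a prompt spin with probability at least $c$. These attempts use disjoint sets of points, so they all fail with probability at most $e^{-cM}$.

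For $H<5/2$, obstruction is rare in the absence of prompt spins. The planes within distance $q=o(v)$ of a block have no point of grade $\le H-1$ during $[s-\delta,s+\delta]$, except with probability $O(q\rho)\to0$. Down spins must then cross these planes by steps of total rate $O(u)$, and w.h.p. they fail because $u\ll q$. So only a fraction $o(1)$ of the blocks is obstructed.

This proves (c). It also verifies the hypotheses of Lemma 3 with $x=0$. ∎

### 4.5 The limit of large cross sections

Define

$$\gamma(\xi,\eta)=\inf_{0<\varphi<\pi}\frac{\varphi\,\xi+(\pi-\varphi)\,\eta}{\pi\sin\varphi}, \tag{9}$$

$$\Omega_w=\{(\xi,\eta)\in[0,1]^2:\ \gamma(\xi,\eta)<w+\gamma(1-\xi,1-\eta)\},\qquad \mu(w)=2|\Omega_w|-1. \tag{10}$$

The level lines of $\gamma$ are the Logan–Shepp–Vershik–Kerov curves [12]. The function $\gamma$ is symmetric, concave, homogeneous and nondecreasing, with $\gamma(1,1)=1$. It is therefore strictly increasing along $(1,1)$. Hence $\Omega_0$ is the triangle $\xi+\eta<1$, every $\Omega_w$ has a boundary of zero area, and $\mu$ increases continuously from $\mu(0)=0$ to $\mu(1)=1$.

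**Theorem 2.** *In the stationary state, let $T\to0$ and then $L\to\infty$.*

*(a) If $H>13/10$, the fraction of sites whose spin differs from the sign of $L+1-i-j$ tends to zero in probability. In particular $m\to0$.*

*(b) If $H=\frac{13}{10}+\frac35T\ln(\zeta/L)$ with $\zeta>0$ fixed, then $|m|$ converges in law. The limit equals $1$ with probability*

$$p=\frac1{1+c_*\zeta},\qquad c_*=\frac{3^{1/3}\,\pi\,\Gamma(2/3)}{2^{1/6}\,\Gamma(1/3)}\approx2.04, \tag{11}$$

*and otherwise equals $\mu(w)$ with $w$ uniform on $[0,1]$.*

*Proof.* We use Theorem 3.1 of Ref. [10]. It concerns Gates–Westcott heights $\psi(y,d,t)$, with $y\in\mathbb R$, $d\in\mathbb Z$, increments $-1$ or $0$ in $d$, unit spreading speed and nucleation intensity 2. If the rescaled initial heights converge locally uniformly to a continuous function, then $n^{-1}\psi(ny,\lfloor nd\rfloor,nt)$ converges almost surely, locally uniformly, to the viscosity solution of

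$$\partial_t\Psi=\pi^{-1}\sqrt{\pi^2(\partial_y\Psi)^2+4\sin^2(\pi\,\partial_d\Psi)} .$$

For (3), take $\psi$ to be $\max(-d,0)$ plus the number of filled sites with $i-j=d$. Then $(i,j)$ is filled exactly when $\psi(y,i-j,t)\ge j$. Passing to unit intensity dilates $y$ and $t$ by $\sqrt2$. The initial height is convex and Lipschitz, so the viscosity solution is given by Hopf's formula [13]:

$$\Psi(d,t)=\pi^{-1}\max_{0\le\varphi\le\pi}\big(\sqrt2\,t\sin\varphi-\varphi d\big).$$

Put $t_L=\pi L/\sqrt2$. Solving $\Psi(\xi-\eta,t)=\eta$ gives, for $\xi,\eta>0$,

$$\tau_{\lfloor\xi L\rfloor,\lfloor\eta L\rfloor}(y)/t_L\to\gamma(\xi,\eta), \tag{12}$$

uniformly for $|y|=O(L)$.

Insert (12) into condition (4) and its mirror image. When the lag is $wt_L$, the leading sign occupies $\Omega_w$ and the other sign its complement, up to $o(L^2)$ sites. Taking $w=0$ proves (a). In general $|m|-\mu(\min(w,1))\to0$ in probability.

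In case (b) we have $\lambda=2\zeta^3/L^3$, so $\kappa=\lambda^{1/3}t_L=2^{-1/6}\pi\zeta$ does not depend on $L$. By (6), $\Phi_L(w)=F(wt_L)$ satisfies

$$\Phi_L''=\kappa^3\,\mathbb E[(w-\tau/t_L)_+]\,\Phi_L .$$

These functions take values in $[0,1]$ and have locally bounded second derivatives. Since $\tau/t_L\to1$, they converge to the bounded solution of $\Phi''=\kappa^3(w-1)_+\Phi$ with $\Phi(0)=1$. This solution is

$$\Phi(w)=\frac1{\mathrm{Ai}(0)+\kappa|\mathrm{Ai}'(0)|}\times\begin{cases}\mathrm{Ai}(0)+\kappa|\mathrm{Ai}'(0)|\,(1-w),& w\le1,\\[2pt] \mathrm{Ai}\big(\kappa(w-1)\big),& w\ge1.\end{cases} \tag{13}$$

The scaled lag therefore has constant density on $[0,1]$, and it exceeds 1 with probability $\Phi(1)$. Since $|\mathrm{Ai}'(0)|/\mathrm{Ai}(0)=3^{1/3}\Gamma(2/3)/\Gamma(1/3)$, this probability is (11). ∎

### 4.6 Finite-size scaling

Define the finite-size critical field by $p=1/2$. In the regime of Theorem 2,

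$$H_{cw}(L,T)\simeq\frac{13}{10}-\frac35\,T\ln(c_*L). \tag{14}$$

The fluctuations $\chi=(L^2/T)(\langle m^2\rangle-\langle|m|\rangle^2)$ measured in Ref. [3] have the scaling form

$$\frac{T\chi}{L^2}\to(1-p)\,b_2-(1-p)^2\,b_1^2,\qquad b_n=\int_0^1[1-\mu(w)]^n\,dw . \tag{15}$$

The right-hand side is positive, in agreement with the observed growth of the peak as $L^2$. The scaling variable, however, is $L\,e^{5(H-13/10)/(3T)}$ rather than the equilibrium $L(H-H_{cw})$, and the shift (14) is logarithmic in $L$. An extrapolation in $1/L$ therefore cannot hold uniformly down to $T=0$.

The order parameter distribution also differs from the equilibrium one. Across the transition, weight passes from a peak at $|m|=1$ to a broad component of fixed shape, as it does between coexisting states.

## 5 Conclusions

We have proved that the magnetic Eden model has a sharp corner wetting transition in the low-temperature limit, and that it lies at $H=13/10$. This value comes from a balance of kinetic rates: the diffusion of the lag between the two corner columns, and the restarting of the lagging column. The law of the lag was found for every $L\ge5$. For large $L$ we obtained the shape of the interface, the distribution of $|m|$, and the scaling function of its fluctuations.

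All results take $T\to0$ before $L\to\infty$. Some discarded events are bounded only by $e^{-0.2/T}$, so we do not claim numerical accuracy at the temperatures simulated in Ref. [3]. Whether the transition survives as $L\to\infty$ at fixed $T>0$ remains open.
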